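\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[IMEX methods for KdV type equations]
{Unconditionally stable and optimally convergent implicit-explicit methods
of every order for Korteweg-de Vries type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We analyze implicit-explicit Runge-Kutta methods of arbitrary order $p$,
combined with the local discontinuous Galerkin method of degree $k$, for
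Korteweg-de Vries type equations. The dispersion is treated implicitly and the
convection explicitly. Under a damping condition on the implicit method, we
show that one number computed from the Butcher tableaux decides whether the
linearized scheme is $L^2$-stable unconditionally or only under a hyperbolic CFL
condition. For the nonlinear equations we prove the optimal error bound
$C(\tau^p+h^{k+1})$. It holds with no relation between the time step $\tau$ and
the mesh size $h$ for a class that contains methods of every order.
\end{abstract}

\maketitle

\section{Introduction}

Long waves in shallow water, in stratified fluids and in plasmas are shaped by
a balance between nonlinear steepening and dispersion. The basic models of this
balance are the equations of Korteweg-de Vries (KdV) type. We consider
\begin{equation}\label{eq:prob}
u_t+f(u)_x=(-1)^m\partial_x^{2m+1}u
\end{equation}
for $x\in\Omega:=(0,2\pi)$ and $t\in(0,T]$, with $u(\cdot,0)=u_0$ and periodic
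boundary conditions. The flux $f$ is smooth and $m\ge1$ is an integer. The case
$m=1$ is the generalized KdV equation, and $m=2$ is its fifth-order counterpart.

The main cost in solving \eqref{eq:prob} comes from the time discretization.
On a mesh of size $h$, an explicit method needs a step $\tau=O(h^{2m+1})$, and a
fully implicit method needs a nonlinear solver. Implicit-explicit (IMEX)
Runge-Kutta methods \cite{ARS97,KC03} avoid both: only the dispersion is
implicit, so each stage is a linear system with a fixed matrix. For
convection-diffusion problems, suitable IMEX methods are known to be stable with
a step independent of $h$, because the energy dissipated by diffusion controls
the explicit derivative \cite{CFN01,WSZ15}. Dispersion dissipates no energy, and
this argument is not available for \eqref{eq:prob}.

The spatial discretization is well understood. The local discontinuous Galerkin
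(LDG) method for these equations is due to Yan and Shu \cite{YS02a,YS02b}.
Optimal semi-discrete error estimates were obtained in \cite{XS12} for linear
equations and in \cite{ZMZW25} for nonlinear KdV type equations. Much less is
known about IMEX time stepping. Court\`es, Lagouti\`ere and Rousset \cite{CLR20}
proved first-order convergence of a finite difference scheme for the KdV equation
under a CFL condition $\tau\le ch$. Gerberding \cite{Ger25} proposed high-order
IMEX finite element schemes and proved stability of the first-order one, also
under a CFL condition. Higher-order methods were studied by Fourier analysis, for
constant coefficients and uniform meshes, in \cite{TCS21,HSX24,OPT24}. In
particular, Hunter, Sun and Xing \cite{HSX24} found that some IMEX methods need
$\tau\le ch$ while others allow a step independent of $h$. The closest result to
ours is that of Wang, Tao, Shu and Zhang \cite{WTSZ24}. For two particular
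IMEX-LDG schemes and the linearized KdV equation, they proved optimal error
estimates and unconditional stability of an energy that involves the solution and
all the auxiliary variables. As far as we know, it has remained open whether
unconditional stability is possible at every order, which methods have it, and
whether the error estimates extend to the nonlinear equation.

This paper answers these questions for methods whose implicit part satisfies
the damping conditions (A2) and (A3) below. We attach to each method a number
$\kappa$. If $\kappa=0$, one step of the linearized scheme has $L^2$-norm at most
$1+C\tau$, uniformly in $h$, for variable coefficients and nonuniform meshes. If
$\kappa\ne0$, the same bound holds under a CFL condition, and such a condition is
necessary. Both bounds come from an abstract theorem in which the two operators
need not commute and the implicit one need not be normal or sectorial. As in
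\cite{WSZ15,WTSZ24}, we use the energy lost in the implicit step to absorb the
explicit terms. Instead of constructing an energy identity for each tableau, we
obtain this loss from von Neumann's inequality, and we compare the IMEX step with
a fully implicit step in which the convection is doubled. For the nonlinear
equation \eqref{eq:prob} we then prove the error bound $C(\tau^p+h^{k+1})$,
starting from the $L^2$-projection of $u_0$. For globally stiffly accurate
methods, and for a wider class with members of every order, no relation between
$\tau$ and $h$ is required.

Section \ref{sec:scheme} defines the scheme and proves its stability. The error
estimate is in Section \ref{sec:error}. In Section \ref{sec:examples} we check
the hypotheses for standard methods, construct methods of every order, and show
that (A3) cannot be dropped. The technical lemmas are proved in the appendices.

\section{The IMEX-LDG scheme and its stability}\label{sec:scheme}

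\subsection{The IMEX-LDG scheme}

\subsubsection{Notation}
Let $0=x_0<\dots<x_N=2\pi$ be a quasi-uniform mesh with cells
$I_j=(x_{j-1},x_j)$ of length $h_j$, and let $h=\max_jh_j\le1$. We identify $x_0$
with $x_N$. For a fixed $k\ge1$, let $V_h$ be the space of functions that are
polynomials of degree at most $k$ on each cell. We write $v_j^\pm=v(x_j^\pm)$,
$\jmp v=v^+-v^-$ and $\avg v=(v^++v^-)/2$. Derivatives of functions in $V_h$ are
taken cell by cell. The inner product and norm of $L^2(\Omega)$ are
$(\cdot,\cdot)$ and $\|\cdot\|$, and $P$ is the $L^2$-projection onto $V_h$. For
$v\in V_h$ we set
\begin{gather*}
|v|_1^2=\|v_x\|^2+h^{-1}\sum_j\jmp v_j^2,\qquad \|v\|_+^2=\|v\|^2+|v|_1^2,\\
\|v\|_-=\sup\{|(v,w)|:\ w\in V_h,\ \|w\|_+\le1\}.
\end{gather*}
Operator norms are written $\|\cdot\|_{0\to+}$, $\|\cdot\|_{-\to0}$ and so on,
where $0$ stands for $L^2$. The letter $C$ denotes constants independent of $h$,
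$\tau$ and the time level.

\subsubsection{Spatial discretization}
Write \eqref{eq:prob} as $u_t=\cL u+F(u)$, where $\cL=(-1)^m\partial_x^{2m+1}$
and $F(u)=-f(u)_x$. Fix $\sigma\ge0$, and define $D_\pm$ and $F_h$ on $V_h$ by
\begin{align}
(D_\pm v,w)&=-(v,w_x)-\sum_jv_j^\pm\jmp w_j,\label{eq:D}\\
(F_h(v),w)&=(f(v),w_x)+\sum_j\Big(\avg{f(v)}-\frac\sigma2\jmp v\Big)_j\jmp w_j
\label{eq:Fh}
\end{align}
for all $w\in V_h$. After elimination of the auxiliary variables, the LDG method
with alternating fluxes for the dispersion and the Lax-Friedrichs flux for the
convection is
\[
u_{h,t}=\cL_hu_h+F_h(u_h),\qquad \cL_h:=(-1)^mD_+^{m+1}D_-^m.
\]
For a smooth periodic function $\alpha(x)$, we denote by $B_\alpha$ the linear
operator obtained by replacing $f(v)$ with $\alpha v$ in \eqref{eq:Fh}.

\subsubsection{Time discretization}
Let $0<\tau\le1$ and $t_n=n\tau$. An $s$-stage IMEX method with real tableaux
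$(A,b)$ and $(\hat A,\hat b)$ computes
\begin{equation}\label{eq:scheme}
\begin{split}
U_i&=u_h^n+\tau\sum_{j=1}^s\big(a_{ij}\cL_hU_j+\hat a_{ij}F_h(U_j)\big),
\qquad i=1,\dots,s,\\
u_h^{n+1}&=u_h^n+\tau\sum_{j=1}^s\big(b_j\cL_hU_j+\hat b_jF_h(U_j)\big).
\end{split}
\end{equation}
With $\one=(1,\dots,1)^T$, we introduce the rational functions
\begin{alignat*}{2}
\psi(z)&=(I-zA)^{-1}\one,&\qquad \chi(z)&=(I-zA)^{-1}\hat A,\\
R(z)&=1+zb^T\psi(z),&\qquad \varphi(z)^T&=\hat b^T+zb^T\chi(z).
\end{alignat*}
If $Z=\tau\cL_h$ and $\mathcal N_j=\tau F_h(U_j)$, then \eqref{eq:scheme} reads
\begin{equation}\label{eq:compact}
U=\psi(Z)u_h^n+\chi(Z)\mathcal N,\qquad
u_h^{n+1}=R(Z)u_h^n+\varphi(Z)^T\mathcal N.
\end{equation}
We make the following assumptions. In the last one, $\theta$ is the ratio of the
orders of the explicit and the implicit operator, so $\theta=1/(2m+1)$ for
\eqref{eq:prob}.
\begin{itemize}
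\item[(A1)] $\hat A$ is strictly lower triangular, and $A$ is lower triangular
with $a_{11}\ge0$ and $a_{ii}>0$ for $i\ge2$. The method has classical order
$p\ge1$, coupling conditions included.
\item[(A2)] There are an integer $r\ge1$ and a constant $c_0>0$ such that
\[
|R(\ii y)|^2+c_0\Big(\frac{y^2}{1+y^2}\Big)^r\le1\qquad\text{for all }y\in\mathbb R.
\]
\item[(A3)] $\theta(2r-1)\le p$.
\end{itemize}

Let $\cR$ be the algebra of rational functions that are bounded on the half-plane
$\re z\le0$, and let $\cR_0=\{g\in\cR:g(\infty)=0\}$. By (A1), the entries of
$(I-zA)^{-1}$ are in $\cR$, and those in columns $2,\dots,s$ are in $\cR_0$. The
first row of $\hat A$ vanishes. Hence $\chi$ is strictly lower triangular with
entries in $\cR_0$, and $\psi$ and $\varphi$ have entries in $\cR$. By (A2),
$R\in\cR$ and $|R(\infty)|<1$. The number that governs stability is
\begin{equation}\label{eq:kappa}
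\kappa:=\varphi(\infty)^T\psi(\infty).
\end{equation}

\subsection{Stability of the fully discrete scheme}

\begin{theorem}\label{thm:stability}
Assume {\rm(A1)--(A3)} with $\theta=1/(2m+1)$. Let $S$ be the map
$u_h^n\mapsto u_h^{n+1}$ given by \eqref{eq:scheme} with $F_h$ replaced by
$B_\alpha$.
\begin{itemize}
\item[(a)] If $\kappa=0$, then $\|S\|\le1+C\tau$ for all $\tau,h\le1$.
\item[(b)] If $\kappa\ne0$, there is $c_1>0$ such that $\|S\|\le1+C\tau$ for
$\tau\le c_1h$.
\item[(c)] If $\kappa\neq0$ and $\sigma>0$, there is $c_2>0$ such that $S$ has an
eigenvalue of modulus at least $2$ whenever $c_2h\le\tau\le1$.
\end{itemize}
The constants depend on $\alpha$ only through a bound for $\|\alpha\|_{C^1}$.
\end{theorem}

\begin{remark}\label{rem:conditions}
The hypotheses are easy to check. Condition (A2) holds for some $r$ exactly when
$|R(\ii y)|<1$ for $y\ne0$ and $|R(\infty)|<1$. One can then take for $2r$ the
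order of the zero of $1-|R(\ii y)|^2$ at $y=0$. Condition (A3) holds whenever
$r\le p$. With $\theta=1$ it would be the relation between dissipation and
accuracy in Kreiss's theorem for hyperbolic difference schemes \cite{Kre64}.
Finally, suppose that $b^T=\beta^TA$ and $\hat b^T=\beta^T\hat A$ for some vector
$\beta$. Then $\varphi^T=\beta^T\chi$, so $\varphi(\infty)=0$ and $\kappa=0$.
This is the case when $u_h^{n+1}$ is defined as an affine combination of the
stages, and in particular for globally stiffly accurate methods, for which
$u_h^{n+1}=U_s$.
\end{remark}

We deduce Theorem \ref{thm:stability} from an abstract result. Let $H$ be a
finite-dimensional complex Hilbert space with a second norm
$\|\cdot\|_+\ge\|\cdot\|$, and let $\|\cdot\|_-$ be its dual norm. Let $L$ and
$B$ be linear operators on $H$ such that, for some $M\ge1$, some
$\theta\in(0,\frac12]$ and all $v\in H$,
\begin{subequations}\label{eq:H}
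\begin{gather}
\re(Lv,v)\le0,\qquad \re(Bv,v)\le M\|v\|^2,\label{eq:H1}\\
\|Bv\|+\|B^*v\|\le M\|v\|_+,\label{eq:H2}\\
\|v\|_+\le M\big(\|v\|+\|v\|^{1-\theta}\min\{\|Lv\|,\|L^*v\|\}^\theta\big).
\label{eq:H3}
\end{gather}
\end{subequations}
In the borderline case $\theta=\frac12$ only, we also assume that
$\|(I-tL)^{-1}\|_{-\to+}\le M/t$ for $0<t\le1$.

\begin{theorem}\label{thm:abstract}
Assume {\rm(A1)--(A3)}, and let $S$ be one step of the IMEX method for
$v'=Lv+Bv$, with $L$ implicit and $B$ explicit. There are $C,\varepsilon_0>0$,
depending only on the tableaux, $\theta$ and $M$, such that for $0<\tau\le1$
\begin{gather}
\|S-\kappa\tau B\|\le C,\label{eq:rough}\\
\|S\|\le1+C\tau\qquad\text{if }\ |\kappa|\,\tau\|B\|\le\varepsilon_0.
\label{eq:stable}
\end{gather}
\end{theorem}

The proof uses two standard facts. The first is von Neumann's inequality in
vector form. If $\re(Zv,v)\le0$ for all $v$, and if $g_1,g_2\in\cR$ satisfy
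$|g_1|^2+|g_2|^2\le1$ on the imaginary axis, then
\begin{equation}\label{eq:vN}
\|g_1(Z)v\|^2+\|g_2(Z)v\|^2\le\|v\|^2.
\end{equation}
It follows from the unitary dilation theorem \cite[Chapter I]{SNF70} applied to
the contraction $(I+Z)(I-Z)^{-1}$. In particular,
$\|g(Z)\|\le\sup_{y\in\mathbb R}|g(\ii y)|$ for $g\in\cR$. The second fact concerns
nonnegative numbers $n_0,\dots,n_l$:
\begin{equation}\label{eq:logconvex}
n_j^2\le Kn_{j-1}n_{j+1}\quad(0<j<l)\qquad\Longrightarrow\qquad
n_j\le C_{K,l}\,n_0^{1-j/l}n_l^{j/l}.
\end{equation}
It holds because the sequence $K^{j^2/2}n_j$ is log-convex.

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Put $Z=\tau L$ and $W=\tau B$. In this proof $O(\cdot)$ refers to the operator
norm of $H$. Note that $\tau^{2-2\theta}\le\tau$, and that \eqref{eq:H2} gives
$\|W\|_{+\to0}\le M\tau$ and $\|W\|_{0\to-}\le M\tau$.

\smallskip
\emph{Step 1. Smoothing.} We claim that for $g\in\cR_0$
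\begin{equation}\label{eq:smoothing}
\|g(Z)\|_{0\to+}+\|g(Z)\|_{-\to0}\le C\tau^{-\theta},\qquad
\|g(Z)\|_{-\to+}\le C\tau^{-2\theta}.
\end{equation}
The resolvent $J_t=(I-tL)^{-1}$ satisfies $\|J_t\|\le1$ and $\|LJ_t\|\le2/t$. So
\eqref{eq:H3} gives $\|J_t\|_{0\to+}\le Ct^{-\theta}$ for $t\le1$. The same bound
for $J_t^*$ gives $\|J_t\|_{-\to0}\le Ct^{-\theta}$. If $\theta<\frac12$, the
identity $\tau J_\tau=\int_0^\tau J_t^2\,dt$ then yields
$\|J_\tau\|_{-\to+}\le C\tau^{-2\theta}$, and for $\theta=\frac12$ this bound was
assumed. Every $g\in\cR_0$ can be written in the two forms
\[
g(z)=\frac{g_1(z)}{1-z}=\frac c{1-z}+\frac{g_2(z)}{(1-z)^2},\qquad g_1,g_2\in\cR.
\]
Thus $g(Z)=J_\tau g_1(Z)=g_1(Z)J_\tau=cJ_\tau+J_\tau g_2(Z)J_\tau$, and
\eqref{eq:smoothing} follows.

\smallskip
\emph{Step 2. Expansion of $S$.} For a finite sum
$G(z,z')=\sum_lg_l(z)\tilde g_l(z')$ with $g_l,\tilde g_l\in\cR$, put
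\[
G[W]=\sum_lg_l(Z)\,W\,\tilde g_l(Z).
\]
This operator depends only on the function $G$, because the algebraic tensor
product $\cR\otimes\cR$ embeds in the functions of two variables. From now on
$G(z,z')=\varphi(z)^T\psi(z')$. Since $\chi$ is strictly lower triangular,
\eqref{eq:compact} gives
\[
S=R(Z)+\sum_{l=0}^{s-1}\varphi(Z)^T\big(W\chi(Z)\big)^lW\psi(Z).
\]
By \eqref{eq:smoothing}, the entries of $W\chi(Z)$ are $O(\tau^{1-\theta})$ and
those of $W\chi(Z)W$ are $O(\tau^{2-2\theta})$. So the terms with $l\ge1$ are
$O(\tau)$. In the term $l=0$ we subtract from $\varphi$ and $\psi$ their values
at infinity and use \eqref{eq:smoothing} again. The result is
\begin{equation}\label{eq:expansion}
S=R(Z)+G[W]+O(\tau),\qquad G[W]=\kappa W+O(\tau^{1-\theta}).
\end{equation}
This proves \eqref{eq:rough}.

\smallskip
\emph{Step 3. The energy lost by the implicit step.} Fix $v$ with $\|v\|=1$, and
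set
\[
w=R(Z)v,\qquad \delta=(1-\|w\|^2)^{1/2},\qquad \eta(z)=\frac z{z-1},\qquad
Y=\eta(Z)=I-J_\tau.
\]
We claim that for every fixed integer $j\ge0$
\begin{equation}\label{eq:defect}
\|Y^jv\|+\|(Y^*)^jw\|\le C\delta^{\min\{j,r\}/r}.
\end{equation}
Condition (A2) says that $|R|^2+c_0|\eta|^{2r}\le1$ on the imaginary axis. So
\eqref{eq:vN} gives $c_0\|Y^rv\|^2\le\delta^2$. Next we apply \eqref{eq:vN} to
$Z^*$ and $w$. Since $\|R(Z)^*w\|\ge(R(Z)^*w,v)=\|w\|^2$, we obtain
\[
c_0\|(Y^*)^rw\|^2\le\|w\|^2-\|w\|^4\le\delta^2.
\]
As $\|Y\|\le1$, this proves \eqref{eq:defect} for $j\ge r$. Moreover
$\|e^{-tY}\|\le1$ for $t>0$, because $\|J_\tau\|\le1$. Taylor's formula for
$e^{-tY}q$ gives $\|Yq\|\le2\|q\|/t+t\|Y^2q\|/2$ for all $q\in H$. Optimizing in
$t$, we get the Landau-Kallman-Rota inequality $\|Yq\|^2\le4\|q\|\|Y^2q\|$, and
likewise for $Y^*$. The case $j<r$ now follows from \eqref{eq:logconvex}.

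\smallskip
\emph{Step 4. Comparison with a fully implicit step.} Let
\[
G_0(z,z')=\frac{R(z)-R(z')}{z-z'}.
\]
By partial fractions, $R-R(\infty)$ is a linear combination of functions
$(1-\gamma z)^{-l}$ with $\gamma>0$ and $l\ge1$. The divided difference of such a
function is
\[
\gamma\sum_{j=1}^l(1-\gamma z)^{-j}(1-\gamma z')^{-(l+1-j)}.
\]
Hence $G_0\in\cR_0\otimes\cR_0$. We claim that
\begin{equation}\label{eq:implicit}
2\re(G_0[W]v,w)\le\tfrac12\delta^2+C\tau.
\end{equation}
Put $W'=2(W-M\tau I)$. By \eqref{eq:H1}, the operator $Z+W'$ is dissipative.
Hence $R(Z+W')$ and $K'=(I-\gamma(Z+W'))^{-1}$ are contractions. For
$K=(I-\gamma Z)^{-1}$ we have $W'K=O(\tau^{1-\theta})$, so
\[
K'=K+\gamma KW'K+\gamma^2K'(W'K)^2=K+\gamma KW'K+O(\tau).
\]
We take powers of this expansion, in which products with two or more factors
$KW'K$ are $O(\tau)$, and add the partial fractions. This gives
\[
R(Z+W')=R(Z)+G_0[W']+O(\tau)=R(Z)+2G_0[W]+O(\tau).
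\]
Since $\|w+q\|^2\ge\|w\|^2+2\re(q,w)$ for every $q$, it follows that
\[
1\ge\|R(Z+W')v\|^2\ge1-\delta^2+4\re(G_0[W]v,w)-C\tau.
\]
This is \eqref{eq:implicit}. The factor $2$ in $W'$ leaves half of $\delta^2$
available for the next step.

\smallskip
\emph{Step 5. The splitting error.} Let $\Gamma=G-G_0$, so that
$\Gamma(\infty,\infty)=\kappa$, and let $\varepsilon=|\kappa|\|W\|$. We claim
that
\begin{equation}\label{eq:splitting}
|(\Gamma[W]v,w)|\le C\big(\varepsilon\delta^2+\tau^{1-\theta}\delta^{2\theta}
+\tau\big).
\end{equation}
The Taylor coefficient of $z^i(z')^j$ in $G$ is $\hat b^TA^j\one$ for $i=0$ and
$b^TA^{i-1}\hat AA^j\one$ for $i\ge1$. In $G_0$ it is $b^TA^{i+j}\one$. By the
order conditions, all these numbers equal $1/(i+j+1)!$ when $i+j<p$. Hence the
Taylor series of $\Gamma$ at the origin has no terms of total degree less than
$p$.

The only zero of $\eta$ is a simple zero at the origin, and $\eta(\infty)=1$. So
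each $g\in\cR$ is a polynomial in $\eta$ of degree less than $p$ plus an element
of $\eta^p\cR$. Using this in both variables, we see that $\Gamma$ is a finite
sum of terms
\begin{equation}\label{eq:term}
g_1(z)\eta(z)^i\,g_2(z')\eta(z')^j,\qquad g_1,g_2\in\cR,\quad 0\le i,j\le p,\quad
i+j\ge p.
\end{equation}
With $\nu=\max\{p,r\}$, we write
\[
g_1\eta^i=g_1(\infty)\eta^\nu+\big(g_1-g_1(\infty)\eta^{\nu-i}\big)\eta^i,
\]
and we split $g_2\eta^j$ in the same way. Multiplying out shows that $\Gamma$ is
$\kappa\,\eta(z)^\nu\eta(z')^\nu$ plus a finite sum of terms \eqref{eq:term} in
which $g_1\in\cR_0$ or $g_2\in\cR_0$. By \eqref{eq:defect}, the first part
contributes
\[
|\kappa|\,|(WY^\nu v,(Y^*)^\nu w)|\le C\varepsilon\delta^2.
\]

Consider a term with $g_2\in\cR_0$, and let $q=g_2(Z)Y^jv$. We have
$\|q\|\le C\|Y^jv\|$. Since $zg_2(z)=(z-1)g_2(z)\eta(z)$ and $(z-1)g_2\in\cR$, we
also have $\|Zq\|\le C\|Y^{j+1}v\|$. Thus \eqref{eq:H3} and \eqref{eq:defect}
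give
\[
\|q\|_+\le C\big(1+\tau^{-\theta}\delta^{\min\{j+\theta,r\}/r}\big).
\]
The contribution of this term is therefore at most
\[
C\tau\|q\|_+\|(Y^*)^iw\|\le C\tau+C\tau^{1-\theta}
\delta^{(\min\{i,r\}+\min\{j+\theta,r\})/r}.
\]
The last exponent is at least $\min\{1,(p+\theta)/r\}$. By (A3) and
$\theta\le\frac12$, this is at least $2\theta$. A term with $g_1\in\cR_0$ is
estimated in the same way, using $q=g_1(Z)^*(Y^*)^iw$ and the bounds for $B^*$
and $L^*$. As $\delta\le1$, this proves \eqref{eq:splitting}.

\smallskip
\emph{Step 6. Conclusion.} Let $\varepsilon\le1$. We write
$Wv=W(I-Y^r)v+WY^rv$ and note that $1-\eta^r\in\cR_0$. Then \eqref{eq:smoothing},
\eqref{eq:expansion} and \eqref{eq:defect} give
\[
\|G[W]v\|\le C(\tau^{1-\theta}+\varepsilon\delta).
\]
Combining this with \eqref{eq:expansion}, \eqref{eq:implicit} and
\eqref{eq:splitting}, we obtain
\begin{align*}
\|Sv\|^2&\le\|w\|^2+2\re(G[W]v,w)+\|G[W]v\|^2+C\tau\\
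&\le1-\tfrac12\delta^2+C\varepsilon\delta^2+C\tau^{1-\theta}\delta^{2\theta}+C\tau.
\end{align*}
By Young's inequality,
$C\tau^{1-\theta}\delta^{2\theta}\le\frac14\delta^2+C'\tau$. If we choose
$\varepsilon_0\le1$ with $C\varepsilon_0\le\frac14$, then \eqref{eq:stable}
follows.
\end{proof}

To apply this result we need the next lemma, which is proved in Appendix
\ref{app:A}. The lower bound in \eqref{eq:equiv} is the relation between the
gradient and the auxiliary variable used in \cite{WSZ15}.

\begin{lemma}[Properties of the discrete operators]\label{lem:operators}
We have $D_+^*=-D_-$ and, for $v\in V_h$,
\begin{gather}
\|v\|_+\le Ch^{-1}\|v\|,\qquad\|v\|\le Ch^{-1}\|v\|_-,\qquad
\|v\|_\infty^2\le C\|v\|\|v\|_+,\label{eq:inverse}\\
C^{-1}|v|_1\le\|D_\pm v\|\le C|v|_1,\label{eq:equiv}\\
(B_\alpha v,v)=-\frac12(\alpha_xv,v)-\frac\sigma2\sum_j\jmp v_j^2.\label{eq:Bvv}
\end{gather}
On the complexification of $V_h$, the operators $L=\cL_h$ and $B=B_\alpha$ satisfy
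\eqref{eq:H} with $\theta=1/(2m+1)$. The constant $M$ is independent of $h$ and
depends on $\alpha$ only through a bound for $\|\alpha\|_{C^1}$.
\end{lemma}

In particular, $\cL_h$ is dissipative, so the stages in \eqref{eq:scheme} are
well defined.

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Parts (a) and (b) follow from \eqref{eq:stable}, since $\|B_\alpha\|\le C/h$. For
(c), we sum \eqref{eq:Bvv} over the orthonormal Legendre basis of $V_h$. The
square of the basis function of degree $l$ on $I_j$ equals $(2l+1)/h_j$ at both
ends of $I_j$. Hence
\[
\frac{\tr B_\alpha}{\dim V_h}\le C-\frac{\sigma(k+1)}h.
\]
The spectral radius of $S$ is at least $|\tr S|/\dim V_h$. By \eqref{eq:rough},
this is at least $|\kappa|\sigma(k+1)\tau/h-C$.
\end{proof}

\begin{remark}
Theorem \ref{thm:abstract} also applies to Fourier-Galerkin discretizations, with
$\|\cdot\|_+$ the $H^1$-norm and $B$ the projection of $v\mapsto-(\alpha v)_x$.
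Its hypotheses hold if $L$ is a Fourier multiplier whose symbol has nonpositive
real part and modulus at least $c|\xi|^{1/\theta}-C$. This includes the
dispersion operators of the Kawahara equation ($\theta=\frac15$) and of the
Benjamin-Ono equation ($\theta=\frac12$).
\end{remark}

\section{A Priori Error Analysis}\label{sec:error}

We now turn to the nonlinear equation. We assume that $f$ and the periodic
solution $u$ of \eqref{eq:prob} are of class $C^\infty$, although only finitely
many derivatives are used. No growth or sign condition is imposed on $f$.
Constants may depend on $u$, $f$ and $T$.

\begin{theorem}\label{thm:error}
Assume {\rm(A1)--(A3)} with $\theta=1/(2m+1)$, and let $A\one=\hat A\one$.
Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $\varphi(\infty)=0$;
\item[(ii)] $p\ge2$ and $\tau\le c_*h$, where the constant $c_*$ is arbitrary if
$\kappa=0$ and sufficiently small if $\kappa\ne0$.
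\end{itemize}
Let $u_h^n$ be given by \eqref{eq:scheme} with $u_h^0=Pu_0$. Then there are
constants $\tau_0,h_0,C>0$ such that, for $\tau\le\tau_0$ and $h\le h_0$,
\[
\max_{t_n\le T}\|u(t_n)-u_h^n\|\le C(\tau^p+h^{k+1}).
\]
\end{theorem}

In case (i) the ratio $\tau/h$ is unrestricted. Throughout this section we write
\[
\mu=\tau^p+h^{k+1},\qquad\ell=k+2m+1.
\]
We compare $u_h^n$ with a projection defined by the stationary problem. For a
smooth periodic function $w$, let $\varPi w\in V_h$ solve
\begin{equation}\label{eq:proj}
\cL_h\varPi w=P\cL w,\qquad(\varPi w-w,1)=0,
\end{equation}
and let
\[
\rho(w)=F_h(\varPi w)-PF(w)
\]
be the residual of the convection term. Discrete stationary problems of odd order
are used in \cite{XS12,DJC17} to prepare the initial data. Here
\eqref{eq:proj} appears only in the analysis. The proof of Theorem
\ref{thm:error} rests on three lemmas.

\begin{lemma}[Linearization]\label{lem:linearization}
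Let $w$ be smooth and periodic, and let $V,E\in V_h$. Then
\[
\|F_h(V+E)-F_h(V)-B_{f'(w)}E\|_-\le C\big(\|V-w\|_\infty+\|E\|_\infty\big)\|E\|,
\]
where $C$ depends on $w$, $V$ and $E$ only through a bound for their maximum
norms.
\end{lemma}

\begin{lemma}[Properties of the projection]\label{lem:projection}
The operator $\cL_h$ is a bijection of $V_h^0=\{v\in V_h:(v,1)=0\}$, and
$\|\cL_h^{-1}g\|_+\le C\|g\|_-$ for $g\in V_h^0$. The projection $\varPi$ is well
defined and
\begin{equation}\label{eq:projerror}
\|\varPi w-w\|_\infty\le Ch^{k+1}\|w\|_{C^\ell}.
\end{equation}
For $w$ and $\tilde w$ in a bounded subset of $C^\ell$, we have
$\rho(w)\in V_h^0$ and
\begin{equation}\label{eq:residual}
\|\rho(w)\|_-\le Ch^{k+1},\qquad
\|\rho(w)-\rho(\tilde w)\|_-\le Ch^{k+1}\|w-\tilde w\|_{C^\ell}.
\end{equation}
\end{lemma}

These two lemmas are proved in Appendix \ref{app:B}. In $L^2$, the estimate
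\eqref{eq:residual} gives only $\rho(w)=O(h^k)$. We remove this residual by adding
a small correction to $\varPi u$, in the spirit of the correction functions of
\cite{CZZ14}. The outcome is the next lemma, which is proved in Appendix
\ref{app:C}.

\begin{lemma}[Consistency]\label{lem:consistency}
Assume {\rm(A1)} and $A\one=\hat A\one$. There are functions $u_*^n\in V_h$ and,
for each step, stages $U_{*,i}\in V_h$ such that
\[
\|u_*^n-u(t_n)\|_\infty\le Ch^{k+1},\qquad
\|U_{*,i}-u(t_n)\|_\infty\le C(\tau+h^{k+1}),
\]
and
\begin{equation}\label{eq:reference}
\begin{split}
U_{*,i}&=u_*^n+\tau\sum_j\Big(a_{ij}\cL_hU_{*,j}
+\hat a_{ij}\big(F_h(U_{*,j})-\zeta_j-\tilde\zeta_j\big)\Big)+d_i,\\
u_*^{n+1}&=u_*^n+\tau\sum_j\Big(b_j\cL_hU_{*,j}
+\hat b_j\big(F_h(U_{*,j})-\zeta_j-\tilde\zeta_j\big)\Big)+d_0.
\end{split}
\end{equation}
Here $d_1=0$, and for $0\le i\le s$ and $1\le j\le s$,
\[
\|d_i\|_\infty\le C\tau\mu,\qquad\|\zeta_j\|\le Ch^{k+1},\qquad
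\|\tilde\zeta_j\|_-\le C\tau h^{k+1}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:error}]
When $\tau$ is much larger than $h$, the inverse inequality does not give a useful
bound for the error in the maximum norm. We use the smoothing of the implicit
stages instead. Set
\[
\lambda=\begin{cases}\min\{\tau^{-\theta},h^{-1}\}&\text{in case (i)},\\
h^{-1}&\text{in case (ii)},\end{cases}
\qquad\tn v=\|v\|+\lambda^{-1/2}\|v\|_\infty.
\]
Since $\theta\le\frac13$ and $k\ge1$, in both cases we have
\begin{equation}\label{eq:lambda}
\lambda\ge1,\qquad\lambda(\tau+h)\le C,\qquad
\lambda^{3/2}\mu\le C(\tau^{1/2}+h^{1/2}).
\end{equation}
Let $Z=\tau\cL_h$. We call $g$ \emph{admissible} if $g\in\cR_0$ in case (i), or
if $g\in\cR$ in case (ii). In both cases the entries of $\chi$ and $\varphi$ are
admissible. For admissible $g$, the bounds \eqref{eq:smoothing} hold with
$\lambda$ in place of $\tau^{-\theta}$. Indeed, when $\lambda=h^{-1}$ they follow
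from the first two inequalities in \eqref{eq:inverse}. The third inequality in
\eqref{eq:inverse} then gives
\begin{equation}\label{eq:adm}
\tn{g(Z)v}\le C\min\{\|v\|,\lambda\|v\|_-\}\qquad\text{for admissible }g.
\end{equation}
Applying this to $g-g(\infty)$, we also get
\begin{equation}\label{eq:general}
\tn{g(Z)v}\le|g(\infty)|\,\tn v+C\|v\|\qquad\text{for all }g\in\cR.
\end{equation}

Fix a time level $n$, and put
\[
e^n=u_h^n-u_*^n,\qquad E_i=U_i-U_{*,i},\qquad B=B_{f'(u(t_n))},\qquad W=\tau B.
\]
We also put
\[
Q_j=F_h(U_j)-F_h(U_{*,j})-BE_j,\qquad X_j=Q_j+\zeta_j+\tilde\zeta_j.
\]
Subtracting \eqref{eq:reference} from \eqref{eq:scheme} and solving for the
stages, we find
\begin{equation}\label{eq:erroreq}
\begin{split}
E&=\psi(Z)e^n+\chi(Z)(WE+\tau X)-\tilde d,\\
e^{n+1}&=R(Z)e^n+\varphi(Z)^T(WE+\tau X)-\tilde d_0,
\end{split}
\end{equation}
where $\tilde d=(I-ZA)^{-1}(d_1,\dots,d_s)^T$ and
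$\tilde d_0=d_0+Zb^T\tilde d$. Recall that $d_1=0$ and that columns $2,\dots,s$
of $(I-zA)^{-1}$ have entries in $\cR_0$. So \eqref{eq:general} gives
$\tn{\tilde d_i}\le C\tau\mu$ for $0\le i\le s$.

Let $g$ be admissible. Since $\|Wv\|_-\le C\tau\|v\|$, we get from
\eqref{eq:lambda} and \eqref{eq:adm} that
\begin{equation}\label{eq:gW}
\tn{g(Z)Wv}\le C\|v\|.
\end{equation}
If $\lambda^{3/2}\tn{E_j}\le1$, then $\|E_j\|_\infty\le\lambda^{-1}\le1$, and
Lemma \ref{lem:linearization} gives
\[
\lambda\|Q_j\|_-\le C\lambda(\tau+h^{k+1}+\lambda^{-1})\|E_j\|\le C\|E_j\|.
\]
Moreover $\|\zeta_j\|+\lambda\|\tilde\zeta_j\|_-\le C\mu$. Therefore
\begin{equation}\label{eq:gX}
\tn{g(Z)X_j}\le C(\|E_j\|+\mu)\qquad\text{if }\lambda^{3/2}\tn{E_j}\le1.
\end{equation}
Since $\chi$ is strictly lower triangular, we can apply \eqref{eq:general},
\eqref{eq:gW} and \eqref{eq:gX} to the stages one after another. This shows that
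there is a constant $C_1$ with the following property. If
\begin{equation}\label{eq:small}
C_1\lambda^{3/2}(\tn{e^n}+\mu)\le1,
\end{equation}
then for $i=1,\dots,s$
\begin{equation}\label{eq:stages}
\tn{E_i}\le C_1(\tn{e^n}+\mu),\qquad\|E_i\|\le C(\|e^n\|+\mu).
\end{equation}

Assume \eqref{eq:small}. Let $E^0$ be the stages of the linear scheme started
from $e^n$, and let $S$ be its one-step map, so that
\[
E^0=\psi(Z)e^n+\chi(Z)WE^0,\qquad Se^n=R(Z)e^n+\varphi(Z)^TWE^0.
\]
Subtracting these equations from \eqref{eq:erroreq} gives
\begin{align*}
E-E^0&=\chi(Z)\big(W(E-E^0)+\tau X\big)-\tilde d,\\
e^{n+1}-Se^n&=\varphi(Z)^T\big(W(E-E^0)+\tau X\big)-\tilde d_0.
\end{align*}
By \eqref{eq:gW}, \eqref{eq:gX} and \eqref{eq:stages}, the first equation yields
$\|E_i-E_i^0\|\le C\tau(\|e^n\|+\mu)$, stage by stage. The second equation then
yields the same bound for $\|e^{n+1}-Se^n\|$. Theorem \ref{thm:stability} gives
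$\|S\|\le1+C\tau$ in both cases. Hence
\begin{equation}\label{eq:rec1}
\|e^{n+1}\|\le(1+C_2\tau)\|e^n\|+C_2\tau\mu.
\end{equation}
Using \eqref{eq:general} and the same three bounds in the second line of
\eqref{eq:erroreq}, we also have
\begin{equation}\label{eq:rec2}
\tn{e^{n+1}}\le|R(\infty)|\,\tn{e^n}+C_2(\|e^n\|+\mu).
\end{equation}

We finish by induction on $n$. At the initial time, $\tn{e^0}\le Ch^{k+1}$.
Suppose that \eqref{eq:small} holds at all levels before $n$. Then
\eqref{eq:rec1} and the discrete Gronwall inequality give $\|e^j\|\le C_3\mu$ for
$j\le n$. Since $|R(\infty)|<1$, \eqref{eq:rec2} then gives
$\tn{e^n}\le C_4\mu$. The constants $C_3$ and $C_4$ do not depend on $n$, $\tau$
or $h$. By \eqref{eq:lambda}, we can choose $\tau_0$ and $h_0$ so that
$C_1(C_4+1)\lambda^{3/2}\mu\le1$. Thus \eqref{eq:small} holds at level $n$ as
well. We conclude that $\|e^n\|\le C_3\mu$ for all $t_n\le T$, and the theorem
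follows from $\|u_*^n-u(t_n)\|\le Ch^{k+1}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Standard methods}
Table \ref{tab:ARS} lists five methods of Ascher, Ruuth and Spiteri
\cite{ARS97}. For each of them the first column of $A$ vanishes, $b^T$ is the
last row of $A$, and $A\one=\hat A\one$. It follows that
\[
\psi(\infty)=(1,0,\dots,0)^T,\qquad\varphi_j(\infty)=\hat b_j-\hat a_{sj},\qquad
\kappa=\hat b_1-\hat a_{s1}.
\]
All the nonzero diagonal entries of $A$ have the same value $\gamma$, and
\[
1-|R(\ii y)|^2=\frac{\mathcal E(y)}{(1+\gamma^2y^2)^{s-1}}
\]
with the polynomial $\mathcal E$ shown in the table. So (A2) and (A3) hold. The
first three methods satisfy case (i) of Theorem \ref{thm:error}. The last two
fall under case (ii), and by Theorem \ref{thm:stability}(c) they do need a CFL
condition when $\sigma>0$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
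\begin{tabular}{|c|c|c|c|c|c|}
\hline
Method&$p$&$\mathcal E(y)$&$r$&$\kappa$&Time step\\
\hline
$(1,1,1)$&1&$y^2$&1&0&$\tau\le\tau_0$\\
$(2,2,2)$&2&$\gamma^4y^4$&2&0&$\tau\le\tau_0$\\
$(4,4,3)$&3&$y^4/24+5y^6/144+y^8/256$&2&0&$\tau\le\tau_0$\\
\hline
$(2,3,2)$&2&$\gamma^4y^4$&2&$2\sqrt2/3$&$\tau\le c_*h$\\
$(3,4,3)$&3&$(0.051\ldots)\,y^4+\gamma^6y^6$&2&$0.105\ldots$&$\tau\le c_*h$\\
\hline
\end{tabular}
\medskip
\caption{The hypotheses and the time-step restriction for five methods from
\cite{ARS97}.}
\label{tab:ARS}
\end{table}

\subsection{Methods of every order}

\begin{proposition}\label{prop:every}
For every $r\ge1$ there is a method of order $p=2r-1$ that satisfies
{\rm(A1)--(A3)} for all $\theta\le\frac12$, and for which $A\one=\hat A\one$ and
$\varphi(\infty)=0$.
\end{proposition}

\begin{proof}
Let $\Phi_t$ be the IMEX Euler map with step $t$. For our problem it is
$\Phi_t(v)=(I-t\cL_h)^{-1}(v+tF_h(v))$. We define one step by
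\begin{equation}\label{eq:construction}
v\ \longmapsto\ \sum_{l=1}^p\gamma_l\,\Phi_{\tau/l}^l(v)
+\sum_{j=2r}^J\beta_j\sum_{i=0}^j(-1)^i\binom ji\Phi_\tau^i(v),
\end{equation}
where powers denote iterates. The numbers $\gamma_l$ are the Richardson
extrapolation weights, which add up to $1$ and make the first sum a method of
order $p$. The integer $J$ and the real numbers $\beta_j$ are chosen below.

For a smooth ordinary differential equation, the map $g\mapsto g-g\circ\Phi_\tau$
gains a factor $\tau$ at the cost of one derivative of $g$. The inner sum in
\eqref{eq:construction} is the $j$th power of this map applied to the identity,
so it is $O(\tau^j)$. Since $j\ge p+1$, the method has order $p$ for any choice
of the $\beta_j$. Its stages are $U_1=v$ and the Euler iterates. Hence (A1) holds
and $A\one=\hat A\one$. The new value is an affine combination of the stages, so
$\varphi(\infty)=0$ by Remark \ref{rem:conditions}.

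With $\eta(z)=z/(z-1)$ as before, the stability function is
\[
R=R_0+\sum_{j=2r}^J\beta_j\eta^j,\qquad R_0(z)=\sum_{l=1}^p\gamma_l(1-z/l)^{-l}.
\]
Let $R_1$ be the Pad\'e approximant of $e^z$ with numerator of degree $r-1$ and
denominator $Q$ of degree $r$. It has order $2r-1$, belongs to $\cR$, and
satisfies $1-|R_1(\ii y)|^2=cy^{2r}/|Q(\ii y)|^2$ with $c>0$; see
\cite[Sections IV.3 and IV.4]{HW96}. So $R_1$ satisfies (A2) with some $c_0>0$.

The function $(R_1-R_0)/\eta^{2r}$ belongs to $\cR$. As a function of $\eta$, it
is holomorphic near the closed disc $|\eta-\frac12|\le\frac12$, which is the image
of the left half-plane. Its Taylor polynomials at $\eta=\frac12$ are real and
converge uniformly on this disc. For any $\varepsilon\in(0,1)$ we can therefore
choose $J$ and the $\beta_j$ so that $|R-R_1|\le\varepsilon|\eta|^{2r}$ on the
imaginary axis. There we have
\[
|R|^2\le1-(c_0-3\varepsilon)|\eta|^{2r},
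\]
which gives (A2) for small $\varepsilon$. Condition (A3) holds because $p=2r-1$.
\end{proof}

\subsection{The role of the condition (A3)}
Take for $(A,b)$ the implicit tableau from Proposition \ref{prop:every}, with
$r\ge2$, and freeze the explicit term at the beginning of each step. This means
that $\hat A=A\one(1,0,\dots,0)$ and $\hat b^T=(1,0,\dots,0)$. The resulting method
satisfies (A1) and (A2), with $p=1$ and $\kappa=0$. By Theorem
\ref{thm:abstract}, it is unconditionally stable if $\theta(2r-1)\le1$. We show
that this condition is also necessary.

Let $H=\mathbb C$, $L=\ii\omega$, $B=\ii\omega^\theta$ and
$\|v\|_+=(1+\omega^\theta)|v|$, where $\omega>0$. The hypotheses on $L$ and $B$
hold uniformly in $\omega$. With $y=\tau\omega$, one step is multiplication by
\[
S=R(\ii y)+\tau\omega^\theta\,\frac{R(\ii y)-1}y.
\]
As $y\to0$ we have $|R(\ii y)|^2=1-O(y^{2r})$ and
$\re R(\ii y)=1-y^2/2+O(y^4)$. For small $y$ it follows that
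\begin{align*}
|S|^2&\ge|R(\ii y)|^2+2\tau^{1-\theta}y^{\theta-1}
\big(|R(\ii y)|^2-\re R(\ii y)\big)\\
&\ge1-Cy^{2r}+\tfrac12\tau^{1-\theta}y^{1+\theta}.
\end{align*}
Choosing $y=\tau^{1/(2r)}$, we obtain
\[
|S|^2\ge1-C\tau+\tfrac12\tau^{1-\epsilon},\qquad
\epsilon=\frac{\theta(2r-1)-1}{2r}.
\]
If (A3) fails, then $\epsilon>0$, and $|S|^{1/\tau}\to\infty$ as $\tau\to0$. For
$\theta=\frac13$ this example is a Fourier mode of $u_t+u_{xxx}=u_x$. On this
equation the method is thus stable for $r=2$ and unstable for $r\ge3$.

\section{Concluding Remarks}

For IMEX Runge-Kutta methods that satisfy (A1)--(A3), the condition $\kappa=0$
characterizes unconditional $L^2$-stability for linearized KdV type equations.
With the stronger condition $\varphi(\infty)=0$ and equal abscissae, the IMEX-LDG
scheme converges at the optimal rate for the nonlinear equations with no CFL
condition, and such methods exist at every order. The methods of Proposition
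\ref{prop:every} are not designed to be efficient. For methods with $\kappa=0$
but $\varphi(\infty)\neq0$, we have proved the nonlinear estimate only when
$\tau/h$ is bounded. We have not treated implicit parts with $|R(\infty)|=1$,
errors in the auxiliary variables, or nonperiodic boundary conditions.

\appendix

\section{Proof of Lemma \ref{lem:operators}}\label{app:A}

The first inequality in \eqref{eq:inverse} is the usual inverse inequality. The
second follows from it and from $\|v\|^2\le\|v\|_-\|v\|_+$. For the third, we use
the discrete trace inequality $h\sum_j|v_j^\pm|^2\le C\|v\|^2$. It shows that the
total variation of $v^2$ is at most
\[
2\|v\|\|v_x\|+2\sum_j|\avg v_j\jmp v_j|\le C\|v\||v|_1.
\]
The maximum of $v^2$ is at most its mean value plus its total variation.

Integration by parts in \eqref{eq:D} gives
\begin{equation}\label{eq:strong}
\begin{split}
(D_-v,w)_{I_j}&=(v_x,w)_{I_j}+\jmp v_{j-1}w_{j-1}^+,\\
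(D_+v,w)_{I_j}&=(v_x,w)_{I_j}+\jmp v_jw_j^-.
\end{split}
\end{equation}
Summing over $j$ and comparing with \eqref{eq:D}, we get $D_+^*=-D_-$ and
\[
(D_+v,v)=-\frac12\sum_j\jmp v_j^2.
\]
The upper bound in \eqref{eq:equiv} follows from \eqref{eq:strong} and the trace
inequality. For the lower bound, take $w=(x-x_{j-1})v_x$ in the first line of
\eqref{eq:strong}. By the equivalence of norms on polynomials and scaling,
\[
h_j\|v_x\|_{I_j}^2\le C\int_{I_j}(x-x_{j-1})v_x^2\,dx
\le Ch_j\|D_-v\|_{I_j}\|v_x\|_{I_j}.
\]
Taking $w=1$ then gives $|\jmp v_{j-1}|\le Ch_j^{1/2}\|D_-v\|_{I_j}$. The proof for
$D_+$ uses $w=(x_j-x)v_x$ and $w=1$.

Next, we have the two expressions
\begin{align*}
(B_\alpha v,w)&=(\alpha v,w_x)
+\sum_j\Big(\alpha\avg v-\frac\sigma2\jmp v\Big)_j\jmp w_j\\
&=-((\alpha v)_x,w)-\sum_j\jmp v_j\Big(\alpha\avg w+\frac\sigma2\jmp w\Big)_j.
\end{align*}
The first is bounded by $C\|v\|\|w\|_+$ and the second by $C\|v\|_+\|w\|$, which
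proves \eqref{eq:H2}. Their average with $w=v$ is \eqref{eq:Bvv}. Since
$\cL_h=(D_-^m)^*D_+D_-^m$, the operator $\cL_h$ is dissipative. This proves
\eqref{eq:H1}.

Finally, each of $\cL_h$ and $\cL_h^*$ is, up to sign, a product of $2m+1$ factors
$D_\pm$. Let $v_0=v$, and let $v_1,\dots,v_{2m+1}$ be obtained by applying these
factors in turn. For $1\le l\le2m$, \eqref{eq:equiv} gives
\[
\|v_l\|^2=(D_\pm v_{l-1},v_l)=-(v_{l-1},D_\mp v_l)
\le C\|v_{l-1}\||v_l|_1\le C\|v_{l-1}\|\|v_{l+1}\|.
\]
By \eqref{eq:logconvex}, we conclude that
$|v|_1\le C\|v_1\|\le C\|v\|^{1-\theta}\|v_{2m+1}\|^\theta$. This is
\eqref{eq:H3}. The complex case follows by taking real and imaginary parts.
\qed

\section{Proofs of Lemmas \ref{lem:linearization} and \ref{lem:projection}}
\label{app:B}

We use the following consequence of the Cauchy-Schwarz inequality. If $q\in V_h$
satisfies $(q,v)=(g,v_x)+\sum_j\hat g_j\jmp v_j$ for all $v\in V_h$, then
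\begin{equation}\label{eq:dual}
q\in V_h^0,\qquad\|q\|_-^2\le\|g\|^2+h\sum_j\hat g_j^2.
\end{equation}

\subsection{Proof of Lemma \ref{lem:linearization}}
The terms with $\sigma$ cancel. So \eqref{eq:dual} applies with
$g=f(V+E)-f(V)-f'(w)E$ and $\hat g=\avg g$. We have the pointwise bound
\[
|g|\le C\big(\|V-w\|_\infty+\|E\|_\infty\big)|E|,
\]
and the result follows from the discrete trace inequality for $E$. \qed

\subsection{Proof of Lemma \ref{lem:projection}}
The operators $D_\pm$ vanish on constants and map $V_h$ into $V_h^0$. A function
$v\in V_h^0$ is bounded by its total variation, so $\|v\|\le C|v|_1$. By
\eqref{eq:equiv}, $D_\pm$ is therefore a bijection of $V_h^0$, and
$\|D_\pm^{-1}g\|_+\le C\|g\|$. For $v=D_\pm^{-1}g$ we also have
\[
\|v\|^2=-(g,D_\mp^{-1}v)\le C\|g\|_-\|v\|.
\]
Since $\cL_h$ has at least two factors, these two bounds give
$\|\cL_h^{-1}g\|_+\le C\|g\|_-$. As $P\cL w\in V_h^0$, the problem
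\eqref{eq:proj} has a unique solution.

Let $P_\pm$ be the Gauss-Radau projections. They are defined by requiring that
$P_\pm w-w$ be orthogonal to the polynomials of degree $k-1$ on each cell, and
that $(P_\pm w)_j^\pm=w(x_j)$. By \eqref{eq:D} and standard approximation theory,
\[
D_\pm P_\pm w=Pw_x,\qquad\|P_\pm w-w\|_\infty\le Ch^{k+1}\|w\|_{C^{k+1}}.
\]
Let $v_0=\varPi w$ and $v_l=D_{\epsilon_l}v_{l-1}$, where $\epsilon_l$ is $-$ for
$l\le m$ and $+$ for $l>m$. Then $v_{2m+1}=P\partial_x^{2m+1}w$, and
\[
D_{\epsilon_l}\big(v_{l-1}-P_{\epsilon_l}\partial_x^{l-1}w\big)
=v_l-P\partial_x^lw,\qquad1\le l\le2m+1.
\]
The function in parentheses lies in $V_h^0$, because $P_\pm$ preserves mean
values for $k\ge1$. Downward induction on $l$ thus gives
\[
\|v_{l-1}-P_{\epsilon_l}\partial_x^{l-1}w\|_+\le C\|v_l-P\partial_x^lw\|
\le Ch^{k+1}\|w\|_{C^\ell}.
\]
The case $l=1$ and the bound $\|v\|_\infty\le C\|v\|_+$ prove
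\eqref{eq:projerror}.

The residual $\rho(w)$ is of the form considered in \eqref{eq:dual}, with
\[
g=c(w)(\varPi w-w),\qquad\hat g=\avg g-\frac\sigma2\jmp{\varPi w-w},
\]
where $c(w)=\int_0^1f'(w+t(\varPi w-w))\,dt$. On bounded subsets of $C^\ell$, the
map $w\mapsto c(w)$ is bounded and Lipschitz with values in $L^\infty$. Since
$\varPi$ is linear, both bounds in \eqref{eq:residual} follow from
\eqref{eq:projerror} and \eqref{eq:dual}. \qed

\section{Proof of Lemma \ref{lem:consistency}}\label{app:C}

We first construct stages that are continuous in space. Write $u^n=u(t_n)$, and
define
\[
w_i^{(0)}=u^n,\qquad
w_i^{(l+1)}=u^n+\tau\sum_j\big(a_{ij}\cL w_j^{(l)}+\hat a_{ij}F(w_j^{(l)})\big).
\]
Each iteration gains a factor $\tau$ and uses $2m+1$ derivatives. Since $u$ is
smooth, $w_i^{(l+1)}-w_i^{(l)}=O(\tau^{l+1})$ together with any fixed number of
spatial derivatives. Put $w_i=w_i^{(p)}$. Then $\|w_i-u^n\|_{C^\ell}\le C\tau$,
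and
\begin{equation}\label{eq:timedefect}
\begin{split}
w_i&=u^n+\tau\sum_j\big(a_{ij}\cL w_j+\hat a_{ij}F(w_j)\big)+\vartheta_i,\\
u^{n+1}&=u^n+\tau\sum_j\big(b_j\cL w_j+\hat b_jF(w_j)\big)+\vartheta_0,
\end{split}
\end{equation}
with $\|\vartheta_i\|_\infty\le C\tau^{p+1}$ for $i\ge1$.

The same bound holds for $\vartheta_0$. Indeed, for fixed $t_n$, this defect is a
smooth function of $\tau$ and $x$, and its derivatives are bounded uniformly in
$t_n$. Through degree $p$, the Taylor expansion of $w_i$ in $\tau$ agrees with
the formal power series solution of the stage equations. So the Taylor
coefficients of $\vartheta_0$ through degree $p$ are the usual sums of elementary
differentials of $\cL$ and $F$ over two-colored trees \cite{AMS97,KC03}. The
derivation of these sums uses only the chain rule, and it applies to smooth
periodic functions. They vanish by the order conditions.

Since $A\one=\hat A\one$, the first rows of both $A$ and $\hat A$ are zero. Hence
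$w_1=u^n$ and $\vartheta_1=0$.

Now we set
\[
\omega^n=-\cL_h^{-1}\rho(u^n),\qquad u_*^n=\varPi u^n+\omega^n,\qquad
U_{*,i}=\varPi w_i+\omega^n.
\]
By Lemma \ref{lem:projection},
\begin{equation}\label{eq:omega}
\|\omega^n\|_+\le Ch^{k+1},\qquad\|\omega^{n+1}-\omega^n\|_+\le C\tau h^{k+1}.
\end{equation}
The same bounds hold in the maximum norm. Together with \eqref{eq:projerror}, this
gives the first two estimates of the lemma. Define
\[
\zeta_j=F_h(\varPi w_j+\omega^n)-F_h(\varPi w_j),\qquad
\tilde\zeta_j=\rho(w_j)-\rho(u^n).
\]
Then $\|\tilde\zeta_j\|_-\le C\tau h^{k+1}$ by \eqref{eq:residual}. By Lemma
\ref{lem:linearization}, \eqref{eq:H2}, \eqref{eq:inverse} and \eqref{eq:omega},
\[
\|\zeta_j\|\le\|B_{f'(w_j)}\omega^n\|
+Ch^{-1}\big(\|\varPi w_j-w_j\|_\infty+\|\omega^n\|_\infty\big)\|\omega^n\|
\le Ch^{k+1}.
\]
From the definitions we have
\[
\cL_hU_{*,j}=P\cL w_j-\rho(u^n),\qquad
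F_h(U_{*,j})-\zeta_j-\tilde\zeta_j=PF(w_j)+\rho(u^n).
\]
The terms $\pm\rho(u^n)$ cancel in \eqref{eq:reference}, because
$A\one=\hat A\one$ and $b^T\one=\hat b^T\one=1$. Applying $P$ to
\eqref{eq:timedefect}, we see that \eqref{eq:reference} holds with
\begin{align*}
d_i&=P\vartheta_i+(\varPi-P)(w_i-u^n),\qquad1\le i\le s,\\
d_0&=P\vartheta_0+(\varPi-P)(u^{n+1}-u^n)+\omega^{n+1}-\omega^n.
\end{align*}
In particular $d_1=0$. The projection $P$ is stable in the maximum norm and
satisfies the analogue of \eqref{eq:projerror}. So \eqref{eq:projerror} and
\eqref{eq:omega} give $\|d_i\|_\infty\le C\tau(\tau^p+h^{k+1})$ for
$0\le i\le s$. \qed

\end{document}
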